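\documentclass[12pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{The shuffling height process on an arbitrary periodic graph and its hydrodynamic limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A shuffle of a periodic planar bipartite graph is a finite sequence of local moves that returns the graph to itself. Repeating it drives a random evolution of the dimer height function. Zhang proved a hydrodynamic limit for domino shuffling with $1$-periodic weights and expected the same for other shuffles. We prove it for every graph with a two-dimensional Newton polygon, every shuffle and all positive periodic weights, without assuming that the weights recur. The limit solves $u_t+H(u_x)=0$, where $H$ is an explicit harmonic function on the spectral curve.

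The convergence is almost sure and holds for all initial conditions at once. After $n$ shuffles the height differs from the solution by $O(n^{2/3}\log n)$. We also show that no such bound can hold with an exponent below $1/2$.
\end{abstract}
\tableofcontents

\section{Introduction}

Domino shuffling was introduced in \cite{EKLP} to count tilings of the Aztec diamond. Propp \cite{Pr} decomposed it into local moves on a weighted graph. These moves make sense on any planar bipartite graph, and a periodic graph usually admits many sequences of moves that bring it back to itself. For minimal graphs, such sequences were studied in \cite{GK} and classified in \cite{GI}. Each of them defines a $(2+1)$-dimensional growth process on dimer height functions.

Zhang \cite{Zh} defined these \emph{shuffling height processes} under the assumption that the edge weights also return to themselves. For the square lattice with $1$-periodic weights he proved that the rescaled height converges to the viscosity solution of
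\begin{equation}\label{pde}
u_t+H(u_x)=0 .
\end{equation}
He left the other graphs open, noting that his interpolation depends on the graph and that $H$ might be hard to compute. In this paper we settle the general case and remove the assumption on the weights. The Hamiltonian is the harmonic function on one half of the spectral curve that has prescribed combinatorial values on the outer oval, and is constant with zero flux on each inner oval. We also obtain a rate of convergence, which appears to be new even for uniform dominoes.

Several special cases of the speed of growth were known. Chhita and Toninelli \cite{CT1,CT2} treated the square lattice with periodic weights. They showed that the stationary speed exists, although the weights need not be periodic in time, and expressed it through the limit shape of the Aztec diamond; see also \cite{BB}. They remarked that Zhang's theorem presumably extends to this setting. Nicoletti \cite{Ni} computed the speed of a shuffle of the square-hexagon lattice and conjectured its hydrodynamic limit. Our theorem covers both models. That such speeds should be harmonic was explained by Borodin and Toninelli \cite{BT}. Hydrodynamic limits for other anisotropic growth models were proved in \cite{LeT,Le,LT}.

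The proof in \cite{Zh} follows the compactness method of Rezakhanlou \cite{Re}, which gives no rate. We instead extend the update rule to all real functions, so that no interpolation is needed, and treat it as a monotone numerical scheme. The doubling of variables of Crandall and Lions \cite{CL2}, used as in the homogenization estimate of Capuzzo-Dolcetta and Ishii \cite{CI}, then reduces the theorem to planar initial data.

For planes we need two estimates, uniformly in the slope and along the whole orbit of the weights. The first says that the mean height at equilibrium is $-tH+O(1)$. On minimal graphs one could approach it through the theta function formulas of \cite{BCT}. We give a direct argument for all graphs, based on a flow built from the kernel of the Kasteleyn matrix; such flows and their behavior under local moves appear in \cite{KLRR}. The second estimate bounds the fluctuations by $O(\log^3n)$. It comes from a Toeplitz determinant whose symbol we approximate by rational functions, in the manner of Newman \cite{Ne}.

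Section~\ref{sec:setup} defines the process and Section~\ref{sec:main} states the results. Section~\ref{sec:eq} proves the estimates for planes, and Section~\ref{sec:visc} deduces the main theorem. Section~\ref{sec:lower} proves the lower bound. Section~\ref{sec:rem} says what remains open.

\section{General setup}\label{sec:setup}

Constants $C,c>0$, and those implied by $O(\cdot)$, may depend on the graph, the shuffle and the initial weights. They never depend on time, slope or initial height.

\subsection{Dimer model and height function}

Let $G$ be a connected, locally finite, $\Z^2$-periodic bipartite graph embedded in the plane, with bounded faces and positive periodic edge weights. Multiple edges are allowed. We assume that $G_1=G/\Z^2$ has a dimer covering (a perfect matching), and we fix one, $M_0$. We mark a point in each face, periodically, and identify the face with that point. One of the faces is $f_0=0$.

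Direct each dual edge so that the white end of the edge $e$ it crosses lies on its right, and give it length $l(e)=\one_{M_0}(e)$. A \emph{height function} of a covering $M$ of $G$ is an integer function on faces such that
\[
h(f')-h(f)=l(e)-\one_M(e)\qquad\text{for every dual edge }f\to f'.
\]
An integer function is a height function exactly when $h(f')-h(f)\le l(e)$ for all dual edges. Hence the directed distance $d(f,f')$ is the maximum of $h(f')-h(f)$ over height functions; it is attained by $h=d(f,\cdot)$.

The \emph{Newton polygon} $N$ is the convex hull of the slopes of the coverings of $G_1$. By linear programming duality,
\begin{equation}\label{newton}
N=\{\rho\in\R^2:\ \rho\cdot x\le d(f,f+x)\text{ for all faces }f\text{ and }x\in\Z^2\},
\end{equation}
and finitely many of these inequalities suffice. We assume throughout that $N$ has nonempty interior.

\subsection{Local moves}

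We use the moves of \cite[Section 2.3]{Zh}. A \emph{gauge transformation} multiplies the weights at a vertex by a constant. A \emph{contraction} shrinks a $2$-valent vertex and its two edges, of equal weight, to a point. An \emph{expansion} is the reverse. These moves act bijectively on coverings.

A \emph{spider move} applies to a quadrilateral face with four distinct vertices and consecutive weights $a,b,c,d$. It replaces the four edges by a smaller quadrilateral, joined to the old vertices by four legs of weight $1$. The new weights, in the same order, are $c,d,a,b$ divided by $ac+bd$. Dimers on all other edges are kept. If the old quadrilateral carried no dimer, the new one receives one of its two pairs of opposite edges, with probability proportional to their weight. Otherwise the covering has a unique completion. We say that this face is \emph{moved}.

A \emph{global move} performs a local move at all translates of one location, with independent randomness. The edges involved must be disjoint, and the three vertices of a contraction must be distinct in $G_1$. In particular, two moved faces are never adjacent. We carry $M_0$ along by fixing one periodic outcome.

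Heights at unmoved faces can then be kept unchanged \cite[Lemma 2.3]{Zh}. At a moved face $f$, the largest and smallest heights allowed by the four new edges are
\begin{equation}\label{rule}
\min_{f'\to f}\{h(f')+l(e)\}\qquad\text{and}\qquad\max_{f\to f'}\{h(f')-l(e)\}.
\end{equation}
They differ only when the spider move has a choice to make. The move therefore consists in tossing a coin, whose bias depends only on the weights, and giving $f$ one of the two values in \eqref{rule}.

\subsection{Shuffling height process}

A \emph{shuffle} is a finite sequence of global moves, together with an isomorphism of the resulting plane graph onto $G$ that preserves colors and orientation and commutes with translations. Nothing is required of the weights, which evolve deterministically as the shuffle is repeated.

At the end of a shuffle, $M_0$ has become another periodic covering of $G$. It has the same slope as $M_0$, because the moves preserve $N$. We return to the reference $M_0$ by adding a periodic integer function to all heights, chosen once and for all. The \emph{shuffling height process} $h_t$ is the height function after $t$ shuffles. A \emph{stage} is any of the weighted graphs met along the way.

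The rule \eqref{rule} makes sense for every real function on faces. Let $S_{s,t}$ be the resulting random map from time $s$ to time $t$. Thus $h_t=S_{0,t}h_0$, with the same coins for all initial conditions. The following properties are immediate from \eqref{rule}.

\begin{lem}\label{lem:basic}
The map $S_{s,t}$ is monotone, commutes with adding constants, and commutes in law with translations by $\Z^2$. We have $|S_{s,t}0|\le C(t-s)$. There is a constant $R$ such that $S_{s,t}\varphi(f)$ depends only on $\varphi$ and the coins within distance $R(t-s)$ of $f$. In particular,
\[
|S_{s,t}\varphi(f)-S_{s,t}\varphi'(f)|\le\max_{|f'-f|\le R(t-s)}|\varphi(f')-\varphi'(f')|.
\]
\end{lem}

If the covering has a translation-invariant law, its \emph{slope} is the vector $\rho\in N$ with $\E[h(f+x)-h(f)]=\rho\cdot x$. The moves preserve it. On the boundary of $N$ the speed of growth is combinatorial.

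\begin{lem}\label{lem:frozen}
There is a function $H_\partial$ on $\partial N$, affine on each side and independent of the weights, with the following property. If the initial covering has a translation-invariant law of slope $\rho\in\partial N$, then
\[
\E[h_t(f_0)-h_0(f_0)]=-tH_\partial(\rho)+O(1).
\]
\end{lem}

\begin{proof}
Fix a side $I$ of $N$ containing the slope. Call a face $f$ \emph{tight} if there is $x\ne0$ with $d(f,f+x)=\rho'\cdot x$ for all $\rho'\in I$. Tight faces exist by \eqref{newton}, and all faces on a shortest path from $f$ to $f+x$ are tight. The expected height increment along this path equals its length, so almost surely each step has increment $l(e)$.

A move does not change the set of restrictions of height functions to unmoved faces. It therefore preserves $d$ between such faces, and a tight face that is not moved stays tight.

Now follow one tight face in time. Whenever it is about to be moved, pass to the next face on its path. That face is tight and unmoved, and the height changes by a deterministic amount. Make these choices periodically, and in the same way in every shuffle. The face $f^t$ reached at time $t$ is then eventually periodic modulo $\Z^2$. So there are $k\ge1$, $y\in\Z^2$ and $b\in\Z$ such that, for large $t$,
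\[
f^{t+k}=f^t+y,\qquad h_{t+k}(f^{t+k})=h_t(f^t)+b .
\]
Since $\E[h_t(f^t)-h_t(f_0)]=\rho\cdot f^t+O(1)$, the claim holds on $I$ with
\[
H_\partial(\rho)=(\rho\cdot y-b)/k .
\]
At a vertex of $N$ the formulas for the two sides agree, since both give the speed from a periodic covering of that slope.
\end{proof}

\subsection{The spectral curve}

Choose periodic Kasteleyn signs, and let $K(e)$ be the signed weight of the edge $e=(w,b)$. For $z\in(\C^*)^2$, let $K(z)$ be the finite matrix by which $K$ acts on functions of black vertices satisfying $\psi(b+x)=z^x\psi(b)$. Put $P=\det K(z)$. Its terms correspond to the coverings of $G_1$, and coverings of equal slope have equal sign.

For $B\in\R^2$ let $\mathbb T_B=\{|z_1|=e^{B_1},|z_2|=e^{B_2}\}$. The \emph{amoeba} is the set of $B$ for which $P$ has a zero on $\mathbb T_B$. We use the following results of Kenyon, Okounkov and Sheffield \cite[Sections 3--5]{KOS}; see also \cite{MR,KO} for Harnack curves.

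\begin{itemize}
\item[(F1)] The curve $P=0$ is an irreducible Harnack curve. It meets each $\mathbb T_B$ in at most two points, and its only singularities in $(\C^*)^2$ are isolated real nodes. Let $\Sigma$ be its compact normalization. The real locus of $\Sigma$ consists of ovals $A_0,\dots,A_{\mathsf g}$, which cut it into two conjugate planar domains; call one of them $\Sigma^+$. The zeros and poles of $z_1,z_2$ lie on $A_0$ and cut it into arcs.

The map $(\log|z_1|,\log|z_2|)$ is a homeomorphism from $\Sigma^+$ onto the interior of the amoeba. It sends $A_1,\dots,A_{\mathsf g}$ to the boundaries of the bounded complementary components, and the arcs to the boundaries of the unbounded ones.

\item[(F2)] The Boltzmann measures on large tori with magnetic field $B$ converge to a translation-invariant measure $\mu_B$. Its edges form a determinantal process with kernel $K(e)K_B^{-1}(b_e,w_{e'})$, where $K_B^{-1}(b+x,w)$ is the average of $z^xK(z)^{-1}_{bw}$ over $\mathbb T_B$. We use this only when $\mathbb T_B$ contains no node.

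\item[(F3)] The slope $\rho(B)$ of $\mu_B$ is constant on each complementary component of the amoeba, and lies in $\partial N$ on the unbounded ones. On the interior of the amoeba, $\rho$ is injective and multiplies area by a positive constant. Its image there is the interior of $N$ minus finitely many points. We call these slopes \emph{liquid}.
\end{itemize}

Suppose that $K\psi=0$ and $\psi^*K=0$. Then $\alpha(e)=\psi^*(w)K(e)\psi(b)$ is a divergence-free flow. It has a \emph{primitive} $\Phi$ on faces, with $\Phi(f')-\Phi(f)=\alpha(e)$ for each dual edge $f\to f'$. The next lemma is essentially known \cite{GK,KLRR}; we prove it in Appendix~\ref{app:moves}.

\begin{lem}\label{lem:moves}
The Kasteleyn signs can be carried through a global move so that $P$ is multiplied by a nonzero constant and a monomial. The solutions $\psi,\psi^*$ are carried to solutions on the new graph by linear bijections that commute with translations. The primitive $\Phi$ is unchanged on all unmoved faces.
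\end{lem}

So $\Sigma$ and the amoeba are the same at all stages. The moves preserve Boltzmann measures on tori \cite[Proposition 2.2]{Zh}. They also preserve height changes around the torus, and hence the magnetic field. Since they are local, (F2) shows that they map $\mu_B$ of one stage to $\mu_B$ of the next.

Let $K_t$ and $P_t$ refer to $G$ at time $t$, and write $P=P_0$. The Newton polygon of $P_t$ does not depend on the weights, so $P_t$ is a constant multiple of $P$. By duality for the maximum weight matching problem, there is a periodic gauge in which all weights are at most $1$, with equality along some covering of $G_1$. We use this gauge at each time $t$. The largest coefficient of $P_t$ in absolute value then lies between $1$ and the number of coverings of $G_1$. Therefore
\begin{equation}\label{bounded}
c\le|P_t/P|\le C,\quad\text{and the coefficients of $K_t(z)$ and $\adj K_t(z)$ are $O(1)$.}
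\end{equation}
This is all that we shall know about the orbit of the weights.

\section{The main result}\label{sec:main}

\subsection{The Hamiltonian}

We consider bounded harmonic functions $v$ on $\Sigma^+$ that are constant on each arc of $A_0$ and on each of $A_1,\dots,A_{\mathsf g}$. The values on the arcs and the fluxes around $A_1,\dots,A_{\mathsf g}$ can be prescribed freely, and they determine $v$. Indeed, up to sign, the fluxes of the harmonic measures of $A_1,\dots,A_{\mathsf g}$ form their Gram matrix for the Dirichlet inner product, which is invertible. As the space of such $v$ has finite dimension,
\begin{equation}\label{maxp}
\sup|v|\le C\Big(\max_{\text{arcs}}|v|+\max_{j\ge1}|\text{flux of $v$ around }A_j|\Big).
\end{equation}

Define $H$ to be the function of this kind that has \emph{zero flux around each of $A_1,\dots,A_{\mathsf g}$ and equals $H_\partial(\rho)$ on the arc of slope $\rho$}. By (F1) and (F3) we may regard $H$ as a continuous function of the liquid slope.

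For the model of \cite{Zh}, $\Sigma^+$ is a disk with four arcs. Their harmonic measures are the four edge probabilities. In the units of that paper $H_\partial$ takes the values $0,4,0,4$ on the arcs. So $H$ is four times the sum of the two horizontal edge probabilities, which is the formula found there.

\subsection{Hydrodynamic limit}

Let $\Gamma$ be the set of Lipschitz functions on $\R^2$ whose gradient lies in $N$ almost everywhere.

\begin{thm}\label{thm:main}
Take any graph $G$ as above, any positive periodic weights and any shuffle. Then $H$ extends to a Lipschitz function on $N$, and $\det D^2H\le0$ at liquid slopes.

Moreover, for all large $n$, the following holds with probability at least $1-e^{-\log^2n}$. For every initial height function $h_0$ and every $g\in\Gamma$,
\begin{equation}\label{main}
\max_{|f|\le n,\ t\le n}|h_t(f)-u(f,t)|\le\max_{|f|\le Cn}|h_0(f)-g(f)|+Cn^{2/3}\log n,
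\end{equation}
where $u$ is the viscosity solution of \eqref{pde} with $u(\cdot,0)=g$. If $g$ is affine, the last term can be replaced by $C\log^3n$.
\end{thm}

Viscosity solutions are recalled in Section~\ref{sec:visc}. The usual form of the hydrodynamic limit follows.

\begin{cor}\label{cor:main}
Almost surely, the following holds for all $g\in\Gamma$ and all sequences of initial height functions $h_0^n$. If $\max_{|f|\le An}|\frac1nh^n_0(f)-g(\frac fn)|\to0$ for every $A>0$, then
\[
\max_{|f|\le An,\ t\le An}\Big|\frac1nh_t^n(f)-u\Big(\frac fn,\frac tn\Big)\Big|\to0\qquad\text{for every }A>0.
\]
If the $h^n_0$ are random and the hypothesis holds in expectation, then so does the conclusion.
\end{cor}

The error in \eqref{main} cannot be made smaller than $n^{1/2}$. The following statement uses the units of \cite{Zh}.

\begin{thm}\label{thm:lower}
Start the uniform domino shuffling from a height function within bounded distance of $V(x)=|x_1+x_2|$, and let $u$ be the viscosity solution with initial condition $V$. Then for all large $n$,
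\[
\max_{|x|\le n,\ t\le n}|\E h_t(x)-u(x,t)|\ge c\sqrt n .
\]
\end{thm}

\section{Equilibrium measures}\label{sec:eq}

\subsection{The speed of growth}

Start the process from $\mu_B$ with $h_0(f_0)=0$, and put $c_t=\E h_t(f_0)$. Through (F1) we view $c_t$ as a function on $\Sigma^+$.

\begin{prop}\label{prop:speed}
We have $|c_t+tH|\le C$ on $\Sigma^+$ for all $t$.
\end{prop}

\begin{proof}
\emph{Step 1: $c_t$ is harmonic.} Consider an edge $e$ at any stage, and let $q_e(z)$ be the sum of the terms of that stage's determinant $P$ that use $e$. By (F2), the probability $p_e$ of $e$ is the average of $q_e/P$ over $\mathbb T_B$. This is constant on each complementary component of the amoeba. Moving the torus across the curve picks up residues at two conjugate points, which gives
\begin{equation}\label{residue}
dp_e=\pm\frac1\pi\im\omega_e\quad\text{on }\Sigma^+,\qquad\omega_e=\frac{q_e}{z_2\,\partial_2P}\,\frac{dz_1}{z_1}.
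\end{equation}
The same computation shows that $p_e$ is continuous up to the arcs and the inner ovals. The signs $\pm$ in \eqref{residue} and in Step 2 depend only on orientation conventions, not on the edge or the stage. As $0\le p_e\le1$, the nodes are removable singularities of the harmonic function $p_e$.

The mean height changes by $l(e)-p_e$ along a dual edge, and it does not change in time at an unmoved face. So $c_t$ is a constant plus a finite integer combination of functions $p_e$ from various stages. It is therefore a function to which \eqref{maxp} applies. By Lemma~\ref{lem:frozen}, $c_t+tH=O(1)$ on the arcs. It remains to show that the flux of $c_t$ around each $A_j$, $j\ge1$, is $O(1)$.

\emph{Step 2: a formula for $dc_t$.} At all but finitely many points $\zeta\in\Sigma$ we have $\partial_2P\ne0$, so $K(z(\zeta))$ has corank one. At time $0$ choose nonzero solutions $\psi(\cdot\,;\zeta)$ and $\psi^*(\cdot\,;\zeta)$, meromorphic in $\zeta$, with multipliers $z(\zeta)$ and $z(\zeta)^{-1}$ under translations. Carry them to all stages by Lemma~\ref{lem:moves}.

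For two points $\zeta,\xi\in\Sigma$, let $\Phi(\cdot\,;\zeta,\xi)$ be a primitive of the flow
\[
\alpha_e(\zeta,\xi)=\psi^*(w;\zeta)K(e)\psi(b;\xi).
\]
Define a function and a meromorphic differential by
\[
F_f(\zeta,\xi)=\Phi(f+(1,0);\zeta,\xi)-\Phi(f;\zeta,\xi),\qquad
\Omega_f(\zeta)=d_\xi\log F_f(\zeta,\xi)\big|_{\xi=\zeta}.
\]
Translation by $(1,0)$ multiplies the flow by $z_1(\xi)/z_1(\zeta)$. So for a dual edge $f\to f'$,
\begin{equation}\label{Fdiff}
F_{f'}-F_f=\alpha_e(\zeta,\xi)\Big(\frac{z_1(\xi)}{z_1(\zeta)}-1\Big).
\end{equation}
In particular $F(\zeta)=F_f(\zeta,\zeta)$ does not depend on $f$.

On the curve, $\adj K(z)$ is a nonzero multiple of $\psi\psi^*$. Hence $q_e$ is proportional to $\alpha_e(\zeta,\zeta)$, with a factor independent of $e$. Also $z_2\partial_2P=\sum_ex_2(e)q_e$, where $z^{x(e)}$ is the monomial of $e$ in $K(z)$. Up to sign, this sum is the flux of the periodic flow $(q_e)$ through one horizontal period. Thus $F\not\equiv0$ and
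\begin{equation}\label{ratio}
\frac{\alpha_e(\zeta,\zeta)}{F(\zeta)}=\pm\frac{q_e}{z_2\,\partial_2P}.
\end{equation}
Differentiating \eqref{Fdiff} at $\xi=\zeta$ now gives $\Omega_{f'}-\Omega_f=\pm\omega_e$.

By Lemma~\ref{lem:moves}, $\Omega_f$ does not change in time at an unmoved face. Comparing with \eqref{residue}, we see that $\pm\frac1\pi\im\Omega_f$ has the same increments, in space and in time, as the differential of the mean height. Writing $\Omega^t$ for $\Omega_{f_0}$ at time $t$, we obtain
\[
dc_t=\pm\frac1\pi\im(\Omega^t-\Omega^0).
\]
The flux of $c_t$ through a loop $\gamma$ is therefore $\pm\frac1\pi\re\oint_\gamma(\Omega^t-\Omega^0)$.

\emph{Step 3: the flux is bounded.} Let $\widehat\psi_t$ be a column of $\adj K_t(z)$ that does not vanish identically on $\Sigma$. At time $t$ we have $\psi=\lambda_t\widehat\psi_t$ for a meromorphic function $\lambda_t$. Compute $F_{f_0}$ along a fixed dual path from $f_0$ to $f_0+(1,0)$. By \eqref{ratio},
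\[
\Omega^t=d\log\lambda_t+\sum_e\pm\frac{q_e}{z_2\,\partial_2P_t}\,d\log\widehat\psi_t(b_e).
\]
The sum runs over the edges crossed by the path, omitting those with $\widehat\psi_t(b_e)\equiv0$. The periods of $d\log\lambda_t$ are purely imaginary, so this term does not contribute to the flux. By \eqref{bounded}, the coefficients $q_e/(z_2\partial_2P_t)$ are bounded uniformly in $t$ on any compact subset of $\Sigma^+$ that avoids the zeros of $\partial_2P$.

The functions $\widehat\psi_t(b_e)$ lie in a fixed finite-dimensional space of meromorphic functions, spanned by monomials in $z$. Their logarithmic derivatives depend only on their classes in the associated projective space. Given a tuple of such classes, choose a loop in $\Sigma^+$ homotopic to $A_j$ that avoids their zeros and those of $\partial_2P$. The logarithmic derivatives stay bounded on this loop for all nearby tuples.

Our tuples have bounded length, so by compactness finitely many loops serve for all of them. Apply this to the tuple formed by the functions at times $0$ and $t$ together. We get a loop $\gamma$ with $\re\oint_\gamma(\Omega^t-\Omega^0)=O(1)$, as required.
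\end{proof}

\subsection{Fluctuations}

Let $Z_1$ be the finite set of $z_1\ne0$ at which $P(z_1,\cdot)$ has a repeated nonzero root, or its highest or lowest coefficient vanishes. Define $Z_2$ in the same way with the variables exchanged. Fix a large constant $a$. Call a point $B$ in the interior of the amoeba, and also its slope, \emph{$n$-good} if
\[
|B|\le a\log n\qquad\text{and}\qquad\big|B_i-\log|y|\big|\ge n^{-a}\quad\text{for }y\in Z_i,\ i=1,2.
\]
For such $B$ the torus $\mathbb T_B$ contains no node.

\begin{lem}\label{lem:net}
If $a$ is large enough, then for large $n$ every point of $N$ is within $1/n$ of an $n$-good slope.
\end{lem}

\begin{proof}
Near a zero or pole of $z_1$ or $z_2$, with local coordinate $\zeta$, we have $d\log z_i=(k_i/\zeta+O(1))d\zeta$ with integers $k_i$. The Jacobian of $\zeta\mapsto B$ is therefore $O(1/|\zeta|)$, while $|B|\le C\log(1/|\zeta|)$. So the part of the amoeba with $|B|>a\log n$ has area $O(n^{-ca})$. The excluded strips add $O(n^{-a}\log n)$. By (F3), the slopes that are not $n$-good have area $O(n^{-3})$ if $a$ is large. But a disk of radius $1/n$ centered in $N$ meets $N$ in area at least $cn^{-2}$.
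\end{proof}

\begin{prop}\label{prop:conc}
Let $n$ be large, let $B$ be $n$-good, and let $h$ have the law $\mu_B$ at any time $t$. If $|f'-f|\le n^2$, then
\[
\mathbb P\big(|h(f')-h(f)-\rho(B)\cdot(f'-f)|>C\log^3n\big)\le e^{-\log^3n}.
\]
\end{prop}

\begin{proof}
Height differences between neighbors are bounded, and the law is translation invariant. So it is enough to treat $f=f_0$ and $f'=f_0+(k,0)$ with $1\le k\le 2n^2$, and the analogous vertical case. We write $K=K_t$.

\emph{Step 1: a Toeplitz determinant.} Fix a dual path from $f_0$ to $f_0+(1,0)$ and extend it periodically. For a vertex $v$, let $D(v)$ be the signed number of times this path crosses an upward ray from $v$. The function $D$ is bounded and invariant under $(1,0)$. For $e=(w,b)$ put $\epsilon(e)=D(b)-D(w)$, the signed number of times the path crosses $e$. Let $E_0$ be a finite set of representatives, modulo $(1,0)$, of the edges with $\epsilon\ne0$. Up to a sign, a deterministic term and an error $O(1)$, the height difference equals
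\[
X=\sum_{j=0}^{k-1}\sum_{e\in E_0}\epsilon(e)\one_M(e+(j,0)).
\]

After conjugation by a diagonal matrix, the kernel in (F2) on the horizontal translates of $E_0$ is a block Laurent matrix. Its symbol $L(z_1)$ is an $E_0\times E_0$ matrix defined on the circle $|z_1|=e^{B_1}$. Each entry has the form
\begin{equation}\label{symbol}
\frac1{2\pi i}\oint_{|z_2|=e^{B_2}}\frac{q(z)}{P(z)}\frac{dz_2}{z_2}.
\end{equation}
By \eqref{bounded}, $q$ is a Laurent polynomial whose support and coefficients are bounded uniformly in $t$. Regard $\epsilon$ as a diagonal matrix and put $M_\pm=I+(2^{\pm\epsilon}-I)L$. We use the same letter for a symbol and its Laurent operator. If $\Pi$ is the projection onto the first $k$ blocks, then
\[
\E\,2^{\pm X}=\det(\Pi M_\pm\Pi).
\]

\emph{Step 2: $M_-$ is conjugate to $M_+^{-1}$.} Fix $z_1$ on the circle such that the integrand in \eqref{symbol} has no pole on the contour. Let $\mathcal K$ be the action of $K$ on functions with horizontal multiplier $z_1$. It is invertible on $\ell^2$ with the vertical weight given by $B_2$. We have $L=\mathcal V\mathcal K^{-1}\mathcal U$, where $(\mathcal V\psi)(e)=K(e)\psi(b_e)$ and $\mathcal U$ sends $e$ to $w_e$. Put $\mathsf a=2^\epsilon-I$. Then
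\[
2^{-D}\mathcal K\,2^D=\mathcal K+\mathcal U\mathsf a\mathcal V .
\]
Let $D_b,D_w$ be the diagonal matrices $D(b_e),D(w_e)$, and put $L'=2^{-D_b}L\,2^{D_w}$. The resolvent identity gives $L-L'=L\mathsf aL'$. Hence
\[
M_+^{-1}=I-\mathsf aL'=2^{-D_w}M_-2^{D_w}.
\]
The conjugating matrix commutes with $\Pi$, so
\begin{equation}\label{product}
\E\,2^X\cdot\E\,2^{-X}=\det(I-T),\qquad T=\Pi M_+(I-\Pi)M_+^{-1}\Pi ,
\end{equation}
where $T$ acts on the range of $\Pi$.

\emph{Step 3: $T$ is nearly of low rank.} The integral \eqref{symbol} is a sum of residues. Each residue is a combination, with bounded coefficients, of finitely many fixed algebraic functions of $z_1$, whose singularities lie in $Z_1\cup\{0,\infty\}$. It is therefore bounded by a fixed power of
\[
2+|z_1|+|z_1|^{-1}+\dist(z_1,Z_1)^{-1}.
\]
As $B$ is $n$-good, $M_\pm$, $M_+^{-1}$ and $T$ have norm at most $n^C$.

By (F1), the set of enclosed poles changes at no more than two points of the circle. Remove an arc of angular width $\delta$ around each of these points, and around the argument of each point of $Z_1$. From each remaining arc, $L$ continues holomorphically to the sector $\frac12\le e^{-B_1}|z_1|\le2$ over it, where it is bounded by $(n/\delta)^C$.

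Lemma~\ref{lem:rational} now applies to the entries of $M_+$. For any fixed $b$ it gives a matrix $r$ of rational functions of degree $O(\log^2n)$ with $\|M_+-r\|_{L^2}\le n^{-b}$. The operator $\Pi r(I-\Pi)$ consists of two Hankel blocks, so it has rank $O(\log^2n)$ by Kronecker's theorem. The Hilbert--Schmidt norm of $\Pi(M_+-r)$ is at most $\sqrt k\,n^{-b}$.

Taking $b$ large, we find that all but $O(\log^2n)$ of the singular values $s_i$ of $T$ are below $n^{-2}$. There are $O(n^2)$ of them, and all are at most $n^C$. Thus
\[
|\det(I-T)|\le\prod_i(1+s_i)\le e^{C\log^3n}.
\]
By \eqref{product}, this bounds the product of the two numbers $\E\,2^{\pm(X-\E X)}$. Each is at least $1$ by Jensen's inequality, so each is at most $e^{C\log^3n}$. Markov's inequality completes the proof.
\end{proof}

\subsection{Evolution from a plane}

Write $g_\rho(x)=\rho\cdot x$.

\begin{prop}\label{prop:plane}
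The function $H$ extends to a Lipschitz function on $N$. For large $n$, with probability at least $1-e^{-\log^2n}$,
\begin{equation}\label{plane}
|S_{s,t}g_\rho(f)-\rho\cdot f+(t-s)H(\rho)|\le C\log^3n
\end{equation}
for all $\rho\in N$, $0\le s\le t\le n$ and $|f|\le n^3$.
\end{prop}

\begin{proof}
Put $Y_\rho(f)=S_{s,t}g_\rho(f)-\rho\cdot f$. By Lemma~\ref{lem:basic}, $|Y_\rho|\le Cn$, and $Y_\rho(f)$ is $Rn$-Lipschitz in $\rho$.

First fix $s,t,f$ and an $n$-good slope $\rho=\rho(B)$. Run the process $h$ from $\mu_B$ with the same coins, and put $\Delta=h_t(f)-h_s(f)$. Then $|\Delta|\le Cn$, and Proposition~\ref{prop:speed} gives
\[
\E\Delta=-(t-s)H(\rho)+O(1).
\]
Let $Q=C\log^3n$ be the bound in Proposition~\ref{prop:conc}. Outside an event of probability $\varepsilon=Cn^4e^{-\log^3n}$, each of $h_s$ and $h_t$ stays within $Q$ of the plane of slope $\rho$ through its value at $f$, up to distance $n^2$ from $f$. Since $h_t=S_{s,t}h_s$, Lemma~\ref{lem:basic} then gives
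\[
|Y_\rho(f')-\Delta|\le2Q\qquad\text{for }f'=f\text{ and for }f'=f+(\lceil3Rn\rceil,0).
\]
These two values of $Y_\rho$ are independent and identically distributed. Conditioning on the second, we find a number $y$ with $|y|\le Cn$ and
\[
\mathbb P(|Y_\rho(f)-y|>4Q)\le\varepsilon .
\]
Hence $|\Delta-y|\le6Q$ with probability at least $1-2\varepsilon$, and so $y=\E\Delta+O(Q)$. This proves \eqref{plane} for the given $\rho,s,t,f$ with probability at least $1-\varepsilon$.

Almost every slope is $n$-good for all large $n$. Take two such slopes and $(s,t)=(0,n)$, divide by $n$, and let $n\to\infty$. We get $|H(\rho)-H(\rho')|\le R|\rho-\rho'|$. As $H$ is continuous on the liquid slopes, it extends to an $R$-Lipschitz function on $N$.

Finally, Lemma~\ref{lem:net} provides $O(n^2)$ slopes that are $n$-good and $2/n$-dense in $N$. Take a union bound over these slopes and over $s,t,f$. The Lipschitz bounds on $Y_\rho$ and $H$ extend \eqref{plane} to all of $N$.
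\end{proof}

\section{Viscosity solution}\label{sec:visc}

Extend $H$ to a Lipschitz function on $\R^2$. A continuous function $u$ is a viscosity solution of \eqref{pde} if $\phi_t+H(\phi_x)\ge0$ wherever a smooth $\phi$ touches $u$ from below at a positive time, and $\phi_t+H(\phi_x)\le0$ wherever $\phi$ touches from above. For Lipschitz initial data there is a unique Lipschitz solution, and the comparison principle holds \cite{CL1}.

A function $g$ lies in $\Gamma$ exactly when $g(x+y)-g(x)\le\max_{\rho\in N}\rho\cdot y$ for all $x,y$. By comparison with translates, $u(\cdot,t)$ inherits this property. So the spatial gradient of any touching function lies in $N$. It follows that $u$ does not depend on the extension of $H$, and that its Lipschitz constant is bounded uniformly over $g\in\Gamma$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The Lipschitz property is in Proposition~\ref{prop:plane}. The functions $H,\rho_1,\rho_2$ are harmonic on $\Sigma^+$, so the chain rule gives
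\[
\sum_{i,j}(\nabla\rho_i\cdot\nabla\rho_j)\,\partial_i\partial_jH=0 .
\]
The matrix of coefficients is positive definite by (F3). Hence $\det D^2H\le0$. This is the observation of \cite{BT}.

We now work on the event of Proposition~\ref{prop:plane}; the rest of the argument is deterministic. By Lemma~\ref{lem:basic}, it suffices to compare $u$ with $v_s=S_{0,s}g$. For affine $g$ this is \eqref{plane}. For general $g$, put
\[
L=n^{2/3}\log n,\qquad\tau=\lceil n^{1/3}\log^2n\rceil,\qquad\delta=C_1L/n,
\]
with $C_1$ a large constant. The constants $C$ below do not depend on $C_1$. Consider
\[
\Psi=v_s(f)-u(y,t)-\frac{|f-y|^2+(s-t)^2}{2L}-\delta s-\frac{|f|^2}{n^3}
\]
over faces $f$, integers $0\le s\le n$, points $y\in\R^2$ and times $t\ge0$. By Lemma~\ref{lem:basic}, $|v_s-g|\le Cs$. Therefore
\begin{equation}\label{crude}
v_s(f)-u(y,t)\le C(s+t+|f-y|).
\end{equation}
Since $\Psi=0$ at the origin, $\Psi$ attains its maximum at some $(f,s,y,t)$ with $|f|\le Cn^2$. Put $p=(f-y)/L$ and $q=(s-t)/L$. Varying $y$ and $t$ shows that $p\in N$ and $|q|\le C$. If $t>0$, it also shows that
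\begin{equation}\label{super}
q+H(p)\ge0 .
\end{equation}

Suppose that $t>0$ and $s\ge\tau$. Compare the maximum with the value of $\Psi$ at $(f',s-\tau,y,t)$, where $|f'-f|\le R\tau$. This gives
\[
v_{s-\tau}(f')\le v_s(f)+p\cdot(f'-f)-(q+\delta)\tau+C(\tau^2/L+1).
\]
Apply $S_{s-\tau,s}$ and evaluate at $f$. By Lemma~\ref{lem:basic} and \eqref{plane},
\[
v_s(f)\le v_s(f)-(H(p)+q+\delta)\tau+C(\tau^2/L+\log^3n).
\]
Together with \eqref{super}, this yields $\delta\le C(\tau/L+\tau^{-1}\log^3n)\le CL/n$. That is false if $C_1$ is large.

So $t=0$ or $s<\tau$. In both cases $s$, $t$ and $|f-y|$ are $O(L)$, and \eqref{crude} gives $\max\Psi\le CL$. Evaluating $\Psi$ on the diagonal, we obtain
\[
v_s(f)-u(f,s)\le CL+\delta n+1=O(L)\qquad\text{for all }|f|\le n,\ s\le n .
\]
For the opposite bound, replace $v_s(f)-u(y,t)$ in $\Psi$ by its negative. The same steps apply with $p=(y-f)/L$ and $q=(t-s)/L$, using the other viscosity inequality and the other half of \eqref{plane}.
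\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
By the Borel--Cantelli lemma, almost surely \eqref{main} holds for all large $n$. Apply it, with $\lceil An\rceil$ in place of $n$, to the profile $ng(\cdot/n)$, whose solution is $nu(\cdot/n,\cdot/n)$. For convergence in expectation, note that \eqref{main} always holds with $Cn$ in place of its last term.
\end{proof}

\section{A lower bound}\label{sec:lower}

We prove Theorem~\ref{thm:lower} by an entropy production estimate. In the units of \cite{Zh}, the faces are the points of $\Z^2$ and
\[
H(\rho)=\frac4\pi\arccos\Big(\frac12\cos\frac{\pi\rho_2}2-\frac12\cos\frac{\pi\rho_1}2\Big).
\]
This equals $2$ when $\rho_1=\rho_2$, so $u=V-2t$. The convention there subtracts $2$ from all heights after each shuffle. We undo this subtraction, so that the height is to be compared with $V$ itself.

A shuffle has two half-steps, which update the even and the odd faces in turn. Let $\eta_k$ be the height after $k$ half-steps on the sublattice $\mathcal L_k=\{x:x_1+x_2+k\text{ odd}\}$. By \cite[Table 1]{Zh}, the largest and smallest values allowed for $\eta_{k+1}(x)$, given $\eta_k$, are
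\begin{equation}\label{fwd}
\min_\pm\eta_k(x\pm e_2)+1\qquad\text{and}\qquad\max_\pm\eta_k(x\pm e_1)-1 .
\end{equation}
A fair coin selects one of them. The largest and smallest values allowed for $\eta_{k-1}(x)$, given $\eta_k$, are
\begin{equation}\label{bwd}
\min_\pm\eta_k(x\pm e_1)+1\qquad\text{and}\qquad\max_\pm\eta_k(x\pm e_2)-1 .
\end{equation}
In each pair the two values are equal or differ by $4$. Let $\xi_k(x)\in\{0,\pm2\}$ be $\eta_{k-1}(x)$ minus the average of the values \eqref{bwd}. The four numbers in \eqref{fwd} and \eqref{bwd} add up to the sum of the four neighboring heights. Hence
\begin{equation}\label{wave}
\E\Big[\eta_{k+1}(x)+\eta_{k-1}(x)-\frac12\sum_{y\sim x}\eta_k(y)\Big]=\E\,\xi_k(x).
\end{equation}

Let $\ell$ be a large integer, $m=10^4\ell^2$, and $g(x)=\dist(x_1+x_2,4\ell\Z)$. Start from the largest admissible height function below $g$. It is within $O(1)$ of $g$ by \cite[Section 4.2]{Zh}, and it is invariant under the translations in $2\Z^2$ that preserve $g$.

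\begin{lem}\label{lem:wave}
There are $k\le m$ and $x\in\mathcal L_k$ with $|\E\eta_k(x)-g(x)|>\ell/5$.
\end{lem}

\begin{proof}
Run the process on a torus whose side $\Lambda>4m$ is a multiple of $4\ell$. Up to time $m$, this does not change the law of any single height. Modulo constants, the pair $(\eta_{k-1},\eta_k)$ is a covering of the torus with zero height change. Each half-step preserves the uniform measure on such coverings. Let $D_k$ be the relative entropy of the law of the pair with respect to that measure. Then $0\le D_k$ and $D_0\le\Lambda^2\log2$.

Under the uniform measure, given $\eta_k$, the heights $\eta_{k-1}(x)$ are independent and uniform on the values \eqref{bwd}. The dynamics draws $\eta_{k+1}$ from exactly the corresponding conditional law for \eqref{fwd}. By the chain rule, $D_k-D_{k+1}$ is the mean relative entropy of the conditional law of $\eta_{k-1}$, given $\eta_k$, with respect to a product measure. Superadditivity, Pinsker's inequality and Jensen's inequality give
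\[
D_k-D_{k+1}\ge\frac18\sum_x\big(\E\,\xi_k(x)\big)^2 .
\]

Let $\theta=\pi/(2\ell)$, and let $a_k$ be the average of $\cos(\theta(x_1+x_2))\,\E\eta_k(x)$ over the $\Lambda^2/2$ points of $\mathcal L_k$. Put $b_k=a_{k+1}+a_{k-1}-2a_k\cos\theta$. By \eqref{wave} and the Cauchy--Schwarz inequality,
\[
\sum_{k\ge1}b_k^2\le16\log2<12,\qquad\text{so}\qquad\Big|\sum_{k=1}^{m-1}b_k\Big|\le\sqrt{12m}<350\,\ell .
\]

The average of $\cos(\theta(x_1+x_2))\,g(x)$ is $-4\ell/\pi^2+O(1)$. If the lemma were false, we would have $-\ell\le a_k\le-\ell/6$ for all $k\le m$. Since $2-2\cos\theta\ge\ell^{-2}$, this would give
\[
\sum_{k=1}^{m-1}b_k=(a_m-a_{m-1})-(a_1-a_0)+(2-2\cos\theta)\sum_{k=1}^{m-1}a_k\le2\ell-\frac{m-1}{6\ell}<-1600\,\ell ,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take $\ell=\lfloor\sqrt n/100\rfloor$, and $k,x$ as in Lemma~\ref{lem:wave}. Let $\eta^V$ be the process started near $V$.

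Suppose first that $\E\eta_k(x)>g(x)+\ell/5$. By periodicity we may assume that $|x_1+x_2|\le2\ell$ and $|x|\le C\ell$, so that $g(x)=V(x)$. As $g\le V$ everywhere, monotonicity gives
\[
\E\eta_k^V(x)\ge V(x)+\ell/5-O(1).
\]
Otherwise $\E\eta_k(x)<g(x)-\ell/5$. In that case compare $g$ with $2\ell-V(\cdot-(2\ell,0))$, which lies below $g$ and agrees with it on $0\le x_1+x_2\le4\ell$. The map $\eta(x_1,x_2)\mapsto-\eta(x_2,x_1)$ preserves the law of the rule \eqref{fwd} and exchanges $V$ with $-V$. So we reach the same conclusion at another point of norm $O(\ell)$.
\end{proof}

\section{Remarks}\label{sec:rem}

Theorem~\ref{thm:main} leaves no restriction on the shuffle or the weights, but we have not determined the optimal rate. Theorems~\ref{thm:main} and~\ref{thm:lower} place the best exponent valid for all shuffles and profiles between $1/2$ and $2/3$. We expect it to be $1/2$, and we have no proof of this.

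The loss occurs in Section~\ref{sec:visc}, where a paraboloid of curvature $1/L$ is replaced by its tangent plane on the whole region of radius $R\tau$ that can influence a given point. The same argument would give $n^{1/2}$, up to logarithms, if the process were known to follow such paraboloids up to a polylogarithmic error for a time of order $L$.

\appendix
\section{Proof of Lemma~\ref{lem:moves}}\label{app:moves}

For a gauge transformation, which may include signs, divide $\psi$ or $\psi^*$ by the gauge factor. The flow is unchanged.

For a contraction, suppose that the middle vertex is white, and choose the gauge so that its two entries are $1$ and $-1$. Each adjacent face loses two edges and one minus sign, so the Kasteleyn condition persists. The equation at the middle vertex says that $\psi$ takes equal values at the two black neighbors. The equation for $\psi^*$ at the merged vertex is the sum of the two old equations, and either of those determines $\psi^*$ at the middle vertex. The flow is unchanged on the surviving edges, and hence so is its primitive. One column operation shows that $P$ changes by a signed monomial. The other color is symmetric, and expansion is the inverse operation.

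For a spider move, let $J=(K(w_i,b_j))_{i,j\le2}$ be the block of the old quadrilateral. Let $b_i'$ be the new vertex joined to $w_i$, and $w_j'$ the one joined to $b_j$. Give the legs the entry $1$, and put
\[
K(w_j',b_i')=-(J^{-1})_{ji}.
\]
By the Kasteleyn condition, the two terms of $\det J$ have the same sign. So these entries have the prescribed absolute values, and $K(w_j',b_i')$ has the sign opposite to $J_{ij}$. Each neighboring face gains two edges and one change of sign along each side it shares with the quadrilateral. Thus the new signs satisfy the Kasteleyn condition.

The Schur complement of the inner block is the old matrix, which proves the claim about $P$. The solutions keep their old values and extend uniquely by $\psi(b')=J\psi(b)$ and $\psi^*(w')=\psi^*(w)J$. The flow on each leg is then the sum of the flows on the two old edges at that corner. So the primitive is unchanged on unmoved faces. \qed

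\section{Rational approximation of the symbol}

\begin{lem}\label{lem:rational}
Fix $A,b>0$. Let $\phi$ be a function on the unit circle with $|\phi|\le n^A$. Suppose that for every $\delta\in(0,1)$ there are at most $A$ disjoint closed arcs, covering all but $A\delta$ of the circle, with this property: from each arc, $\phi$ continues holomorphically to a neighborhood of the sector $\frac12\le|\zeta|\le2$ over it, and is bounded by $(n/\delta)^A$ on the sector.

Then there is a rational function $r$ of degree $O_{A,b}(\log^2n)$, without poles on the circle, such that $\|\phi-r\|_{L^2}\le n^{-b}$.
\end{lem}

\begin{proof}
Take $\delta$ to be a negative power of $n$, so small that the uncovered set contributes less than $n^{-b}/2$ to the $L^2$ norm. It then suffices to approximate $\phi\one_I$ for one arc $I$. Let $\mathcal S$ be its sector and $W=(n/\delta)^A$. For $\zeta$ on the circle, other than the ends of $I$,
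\[
\phi(\zeta)\one_I(\zeta)=\frac1{2\pi i}\oint_{\partial\mathcal S}\frac{\phi(\xi)}{\xi-\zeta}\,d\xi .
\]
The part of the contour within $\delta'$ of the circle contributes at most
\[
CW\log\big(1+\delta'/\dist(\zeta,\partial I)\big),
\]
which has $L^2$ norm $O(W\sqrt{\delta'})$.

Cut the rest of the contour into $O(\log(1/\delta'))$ pieces, each of length at most half its distance to the circle. On each piece, expand $1/(\xi-\zeta)$ in powers of $\xi-\xi_0$ around one of its points $\xi_0$, and keep $k$ terms. The result is a rational function of $\zeta$ of degree at most $k$, with its pole at $\xi_0$. The error is $O(W2^{-k})$ per piece. Take $\delta'=n^{-C}$ and $k=\lceil C\log n\rceil$ with $C$ large.
\end{proof}

\end{document}
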